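# Ageing in the critical contact process: a proof of the scaling relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The connected two-time correlator $\Gamma(t,s)$ and the linear response $R(t,s)$ of the critical $1D$ contact process are determined up to bounded factors throughout the ageing regime, for uncorrelated initial states of any positive density. The bounds are rigorous and use no scaling hypothesis. They show that $R/\Gamma$ stays away from zero and infinity for $t\ge 2s$. If the density and the correlation length obey power laws, they give $1+a=b=2\delta$ and $\lambda_\Gamma=\lambda_R=1+z+z\delta$. The prediction of local scale-invariance then holds up to a bounded factor for all $t/s>1$. In every dimension we also prove a lower bound on the global response, which excludes the central value of the ageing exponent reported from $2D$ simulations.

## 1. Introduction

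A system quenched to a critical point never finishes relaxing, and its age can be read from observables which involve two times $t>s$. When $s$ and $t-s$ are both large, the connected autocorrelator and the autoresponse are expected to behave as

$$\Gamma(t,s)\sim s^{-b}f_\Gamma(t/s),\qquad R(t,s)\sim s^{-1-a}f_R(t/s),\qquad f_{\Gamma,R}(y)\sim y^{-\lambda_{\Gamma,R}/z}\quad(y\to\infty), \tag{1}$$

where $z$ is the dynamical exponent. Critical magnets with detailed balance have $a=b$.

The contact process behaves differently. From transfer-matrix data in $1D$, Enss, Henkel, Picone and Schollwöck [1] conjectured $1+a=b=2\delta$, where $\delta$ is the decay exponent of the density. They also found $\lambda_\Gamma\approx\lambda_R$, a finite limit of $R/\Gamma$, and agreement of $f_R$ with local scale-invariance (LSI) [2]. A Monte Carlo study appeared at the same time [3]. Baumann and Gambassi [4] then used the scaling forms of Reggeon field theory to obtain

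$$1+a=b=2\delta,\qquad \lambda_\Gamma/z=\lambda_R/z=1+\delta+d/z, \tag{2}$$

and computed $f_R$ to first order in $4-d$.

Three questions remain. First, (2) rests on a continuum theory which is controlled only near $d=4$, and we know of no proof for the lattice model. Second, deviations from LSI were found near $t/s=1$ [4, 5]. They have been fitted with a second exponent $a'\neq a$ [6] and with logarithmic factors [7], while $a'=a$ was argued in [8]. Third, simulations of the response in $2D$ disagree with (2), which is stated as an open problem in [9].

Here we answer the first question for the $1D$ model and fix the singularity of $R$ at $t/s=1$. Let $\theta(t)$ be the survival probability and $\ell(t)$ the spreading length. We prove, uniformly in the ageing regime and without assuming that any exponent exists,

$$\Gamma(t,s)\asymp\theta(t-s)\,\theta(s)\,\frac{s\,\ell(s)}{t\,\ell(t)},\qquad R(t,s)\asymp\frac{\theta(t-s)}{\theta(t)}\,\Gamma(t,s). \tag{3}$$

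We write $f\lesssim g$ if $f/g$ is bounded, and $f\asymp g$ if also $g\lesssim f$. On the third question we prove an inequality which holds in every dimension.

Our starting point is the box-crossing property of Duminil-Copin, Tassion and Teixeira [10], from which Sakai [11] deduced hyperscaling for oriented percolation. Those works estimate probabilities of connection. Ageing needs more, since both $R$ and $\Gamma$ are governed by clusters which live for a long time and then *die* at a prescribed place.

Section 2 defines the model. Section 3 sets up the method and estimates the distribution of the last surviving particle. Section 4 contains the results, and we conclude in section 5. An appendix proves the crossing estimates in continuous time.

## 2. The contact process

Each site of $\mathbb Z^d$ is empty or occupied, $n_x\in\{0,1\}$. A particle heals at rate $1$ and infects each neighbour at rate $\lambda/2d$. Initially the sites are occupied independently with probability $\rho\in(0,1]$. With $N(t)=\langle n_0(t)\rangle$, define

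$$\Gamma(t,s;x)=\langle n_0(t)n_x(s)\rangle-N(t)N(s),\qquad R(t,s;x)=\frac{\delta\langle n_0(t)\rangle}{\delta h_x(s)}\bigg|_{h=0}, \tag{4}$$

where $h_x$ is a rate of spontaneous particle creation. The autocorrelator and autoresponse correspond to $x=0$.

Let $\theta(t)$ be the probability that the process started from one particle is alive at time $t$. At the critical point $\lambda_c$ one has $\theta(t)\to0$ [12]. In $1D$, let $r_t$ be the position of the rightmost particle when the initial state is the half-line $(-\infty,0]$, and put $\ell(t)=\langle\max(r_t,0)\rangle$. The exponents $\delta$ and $z$, if they exist, are defined at $\lambda_c$ by $\theta(t)=t^{-\delta+o(1)}$ and $\ell(t)=t^{1/z+o(1)}$.

## 3. The graphical method

### 3.1. Paths and duality

On the time line of each site place healing marks at rate $1$, and arrows to each neighbour at rate $\lambda/2d$. Call this Poisson family of *marks* $\omega$. A *path* runs forward in time, jumps only along arrows, and contains no healing mark except possibly at its end. We write $S\to S'$ if a path leads from $S$ to $S'$. The *cluster* $\mathcal C(S)$ consists of all points reached from $S$, and *level* $t$ is $\mathbb Z^d\times\{t\}$. A point is occupied exactly when it is reached from an initial particle.

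We use the following standard facts [13–15].

- Disjoint regions are independent. The law of $\omega$ is invariant under translations, reflections, and reversal of time and arrows.
- (FKG) Call an event increasing if it is preserved by adding arrows and removing healing marks. Two increasing events, or two decreasing ones, are positively correlated. An increasing and a decreasing event are negatively correlated.
- (BK) The probability of $j$ disjoint paths from $S$ to $S'$ is at most $P(S\to S')^j$.
- (Mecke) The mean number of healing marks in a region which have a given property is the integral, over that region, of the probability that an added mark has it.

Now reverse time, starting from the point of observation, and put $u=t-s$. That point becomes the origin $\mathbf 0$, the earlier point in (4) becomes $o=(x,u)$, and the initial particles form a random subset $Y$ of level $t$. Let $\xi_{t'}$ be the section of $\mathcal C(\mathbf 0)$ at level $t'$. Then $N(t)=P(\mathbf 0\to Y)$, so $\rho\theta(t)\le N(t)\le\theta(t)$. An added particle matters only if it reaches an otherwise empty point, so

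$$R(t,s;x)=P(\mathbf 0\to o,\ \mathbf 0\not\to Y). \tag{5}$$

The correlator, although defined as a difference, is also a probability.

**Lemma 1.** *Let $(\omega',Y')$ be an independent copy of $(\omega,Y)$, and let $\mathcal C(\mathbf 0)$ be the cluster in $\omega$. Then*

$$\Gamma(t,s;x)=P\big(\mathbf 0\not\to Y\text{ in }\omega;\ \ o\to Y'\text{ in }\omega';\ \ \text{every }\omega'\text{-path from }o\text{ to }Y'\text{ meets }\mathcal C(\mathbf 0)\big). \tag{6}$$

*Proof.* We have $\Gamma=P(\mathbf 0\not\to Y)P(o\to Y)-P(\mathbf 0\not\to Y,\,o\to Y)$. Let $\zeta$ be the section of $\mathcal C(o)\setminus\mathcal C(\mathbf 0)$. Let $\zeta'$ be the set of sites reached from $o$ by $\omega'$-paths which avoid $\mathcal C(\mathbf 0)$.

From time $u$ on, $(\xi,\zeta)$ and $(\xi,\zeta')$ are Markov chains with the same initial state and the same rates. In both, all particles heal at rate 1, particles of the first type infect any neighbour not of that type, and particles of the second type infect only empty neighbours. Since $\xi_t$ and $\zeta_t$ are disjoint, the restrictions of $Y$ to them are independent. Hence

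$$P(\mathbf 0\not\to Y,\,o\to Y)=P(\xi_t\cap Y=\emptyset,\ \zeta'_t\cap Y'\ne\emptyset).$$

Subtracting this from $P(\mathbf 0\not\to Y\text{ in }\omega,\ o\to Y'\text{ in }\omega')$ gives (6). ∎

For a finite set $A$ of sites, let $g_T(A)$ be the probability that its cluster dies within time $T$. By FKG, $g_T(A)\ge(1-\theta(T))^{|A|}$. Thus, if $Y$ lies a time $T$ after $A$ and $\theta(T_0)\le\rho$,

$$g_T(A)\le P(A\not\to Y)\le g_{T+T_0}(A). \tag{7}$$

### 3.2. Crossing estimates

Until section 4.2 we take $d=1$ and $\lambda=\lambda_c$. Let $V(k,h)$ be the probability that a path inside $[0,k]\times[0,h]$ crosses this box from bottom to top. Let $H(k,h)$ be the probability of a crossing from left to right.

**Proposition 1.** *For each $K\ge1$ there is $c_K>0$ such that, for large $m$,*

$$c_K\le V(k,h),\,H(k,h)\le1-c_K\quad\text{whenever}\quad \ell(m)/K\le k\le K\ell(m),\quad m/K\le h\le Km .$$

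*Moreover $\ell(m)\to\infty$, $\ell(2m)\le2\ell(m)$, and $\ell(m)\lesssim\ell(m')$ for $m\le m'$.*

For aspect ratio 3 this is the box-crossing theorem of [10], whose proof is written for oriented percolation. The appendix gives the version needed here.

We call such boxes *of scale $m$* and write $w=\lceil\ell(m)\rceil$. Scales are taken large, and widths are rounded to integers. Constants, including $c>0$, may depend on fixed aspect ratios but not on $m$. Four consequences will be used.

*Tails.* Disjoint strips are independent, so $H(jw,Km)\lesssim e^{-cj}$.

*Sealing.* Let $B$ be a box of scale $m$. Enlarge it to $B^+$ by moving its sides and top outwards by fixed multiples of $w$ and $m$. The event $\mathcal C(B)\subset B^+$ is decreasing and does not depend on the marks inside $B$. It has probability $\gtrsim1$, because it occurs when none of the three added strips is crossed outwards. Hence, for $A$ on level $0$ and any event $F$ determined inside $B$, FKG and independence give

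$$P\big(F,\ \mathcal C(B)\subset B^+,\ \text{all paths from $A$ which avoid $B$ end by time }T\big)\gtrsim P(F)\,g_T(A). \tag{8}$$

*Gluing.* Two paths whose spatial order is reversed between two times must meet. Therefore:

($\star$) In a box crossed horizontally in both directions, the start of any vertical crossing is connected to the end of any other.

Call a path *$\varepsilon$-long* if it lasts at least $\varepsilon m$ or has spatial range at least $\varepsilon w$. Cut $B$ into equal columns of width about $\varepsilon w/3$ and equal rows of height about $\varepsilon m/3$. The *net* in $B$ is the event that every column is crossed vertically and every row is crossed horizontally in both directions. It is increasing and has probability $\gtrsim1$.

Suppose that the net occurs, that $\gamma,\gamma'$ are $\varepsilon$-long paths in $B$, and that $\gamma'$ starts at least $\varepsilon m$ after $\gamma$ ends. Then the start of $\gamma$ is connected inside $B$ to the end of $\gamma'$. Indeed, each path traverses a column or spans a row, and so is linked to a column crossing. These two column crossings are linked by ($\star$) in an intermediate row.

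*Arms.* From now on *long* means $\frac14$-long. Let $\kappa(A)$ be the probability that a long path starts in $A\times\{0\}$. This event is determined within distance $w$ of $A$ and within time $m/4$. Let $B$ be a box of scale $m$ and height at least $m$, whose bottom contains the $w$-neighbourhood of $A$. The net and a vertical crossing of the last $m/4$ time units of $B$ give

$$P(A\to\text{top of }B\text{ inside }B)\gtrsim\kappa(A). \tag{9}$$

As $\kappa(\{0\})\ge\theta(m/4)$, it follows, as in [10, 11], that $\kappa(\{0\})\asymp\theta(m)\asymp\theta(2m)$.

### 3.3. The last particle

If the cluster of a bounded set $S$ outlives $S$, it ends at a single healing mark, its *tip* $Z(S)$. The tip of $\mathbf 0$ has probability density $q(x,t)=P(\xi_t=\{x\})$.

**Proposition 2.** *For large $t$,*

$$q(x,t)\lesssim\frac{\theta(t)}{t\,\ell(t)}\quad\text{for all }x,\qquad q(x,t)\gtrsim\frac{\theta(t)}{t\,\ell(t)}\quad\text{for }|x|\le K\ell(t),$$

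*where $K$ is any fixed constant.*

The idea of counting special points in a box comes from the five-arm estimate of planar percolation [16]. The separation of arms used in that setting is replaced here by a pigeonhole argument.

*Proof.* Work at scale $m=t/10$. Let $W\ge K\ell(t)$ be a fixed multiple of $w$, and let $Q=[-2W,2W]\times[4m,5m]$. Its area is $|Q|\asymp t\ell(t)$.

*Counting tips.* Call a healing mark in $Q$ *deep* if it is the tip of a point at a time $\le2m$, and let $\nu$ be the number of deep marks. Paths from two such points to different tips are disjoint, since otherwise both points would reach the later tip. By sealing in reversed time, level $2m$ is connected to $Q$ with probability at most $1-c$. So BK gives

$$P(\nu\ge j)\le(1-c)^j. \tag{10}$$

*Upper bound.* Let $\pi$ be the probability that some point of level $0$ has a cluster whose section at level $5m$ is exactly $\{0\}$. Splitting time at $5m$ gives $q(x,t)\le\theta(5m)\pi$. By Mecke's formula and (10), $\pi|Q|\le\langle\nu\rangle\lesssim1$.

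*Lower bound.* For an integer $n$ chosen below, consider the nested boxes

$$B_k=\big[-(6+\tfrac kn)W,\,(6+\tfrac kn)W\big]\times\big[-\tfrac knm,\ m+\tfrac knm\big],\qquad 0\le k\le n,$$

and their tips $Z_k$. Let $G$ be the event that $[-W,W]\times[m,4m]$ is crossed vertically and that none of the following crossings, nor their mirror images, exists:

- a left–right crossing of $[7W,8W]\times[-m,3m]$ or of $[W+1,2W]\times[2m,5m]$;
- a vertical crossing of $[W+1,8W]\times[2m,3m]$ or of $[-2W,2W]\times[4m,5m]$.

The required crossing is independent of the forbidden ones, so $P(G)\gtrsim1$. The event $G$ does not involve $n$.

On $G$, a path from $B_n$ which is alive at time $3m$ visits $[-W,W]$ during $[2m,3m]$. It then stays in $[-2W,2W]$ and ends before time $5m$. Hence all the $Z_k$ are deep marks in $Q$. Their times are non-decreasing in $k$, so $\nu>n$ unless two consecutive tips coincide. By (10) we can fix a constant $n$ with $P(\nu>n)\le P(G)/2$. Then for some $k\ge1$,

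$$P(Z_k\in Q,\ B_{k-1}\to Z_k)\ge P(G)/2n\gtrsim1. \tag{11}$$

Let $t_k=-km/n$ be the bottom time of $B_k$. Condition on all marks later than $t_k$ which are not inside $B_k$. They determine $Z_k$. Suppose $Z_k\in Q$ and $|x|\le W$, and put $v=Z_k-(x,t)$, so that $v\in[-3W,3W]\times[-6m,-5m]$. Consider four events:

1. $B_{k-1}\to Z_k$.
2. A path from $v$ stays in $[-4W,4W]$ until time $t_k+m/2n$.
3. The net in $B_k$ occurs, with $\varepsilon=1/2n$.
4. Neither $[4W+1,5W]\times[-6m,t_k]$ nor its mirror image is crossed outwards.

The first three are increasing in the remaining marks, and the fourth is independent of them. The second has probability $\gtrsim\theta(t)$ by (9), and the last two have probability $\gtrsim1$.

Suppose that all four occur. The path in event 1 starts no earlier than $t_k+m/n$ and becomes $\varepsilon$-long before leaving $B_k$. The net joins to it the part of the path in event 2 which lies in $B_k$, so $v\to Z_k$. By event 4, the cluster of $v$ meets level $t_k$ only inside $B_k$, and so cannot outlive $Z_k$. Thus $Z(v)=Z_k$.

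By FKG and (11), with probability $\gtrsim\theta(t)$ some healing mark $v'\in Q$ is the tip of $v'-(x,t)$. By Mecke's formula the mean number of such marks is $|Q|\,q(x,t)$. ∎

Integrating the lower bound gives $\theta(t)-\theta(2t)\gtrsim\theta(t)$. Hence

$$\theta(Lt)/\theta(t)\to0\quad\text{as }L\to\infty,\text{ uniformly in large }t. \tag{12}$$

## 4. Results

### 4.1. Ageing at criticality

**Theorem 1.** *Let $d=1$, $\lambda=\lambda_c$ and $0<\rho\le1$. There is a time $t_0$ such that, uniformly for $s\ge t_0$, $t-s\ge t_0$ and $|x|\le\ell(t-s)$,*

$$\Gamma(t,s;x)\asymp\theta(t-s)\,\theta(s)\,\frac{s\,\ell(s)}{t\,\ell(t)},\qquad R(t,s;x)\asymp\theta(t-s)^2\,\frac{\theta(s)}{\theta(t)}\,\frac{s\,\ell(s)}{t\,\ell(t)}. \tag{13}$$

*The constants and $t_0$ depend only on $\rho$.*

*Proof.* We distinguish two cases, separated by a constant $L\ge4$ which is fixed in the first.

**Close times: $u\le s/L$.** Here $t\asymp s$, and we must show $R\asymp\theta(u)^2$ and $\Gamma\asymp\theta(u)\theta(s)$. Independence of disjoint time intervals gives

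$$R\le P(\mathbf 0\to o)\le\theta(u/2)^2,\qquad \Gamma\le P(\mathbf 0\to Y,\,o\to Y)\le\theta(u)\theta(s).$$

For the lower bounds, work at scale $m=u$. A long path from $\mathbf 0$, a long path into $o$ and the net connect $\mathbf 0$ to $o$ inside $B=[-2w,2w]\times[0,u]$, with probability $\gtrsim\theta(u)^2$. Independently, with probability $\gtrsim1$, the cluster of $B$ dies before time $2u<t$. By (5), $R\gtrsim\theta(u)^2$.

A path from $o$ to $Y$ begins with a long piece. A long path from $\mathbf 0$ and the net in $[-2w,2w]\times[0,2u]$ connect $\mathbf 0$ to the end of that piece. So $P(\mathbf 0\to Y,\,o\to Y)\ge c_1\theta(u)N(s)$, with $c_1$ independent of $L$, and

$$\Gamma\ge N(s)\,[\,c_1\theta(u)-\theta(Lu)\,].$$

By (12) we can fix $L$ so that the bracket is at least $c_1\theta(u)/2$.

**Separated times: $u>s/L$.** Here $u\asymp t$. Work at scale $m=s/L$ and put

$$\Phi=mw\,\frac{\theta(t)}{t\,\ell(t)} .$$

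We must show $R\asymp\Gamma\asymp\theta(m)\Phi$. By Proposition 2, $\Phi$ is the order of the probability that the tip of $\mathbf 0$ lies in a box of scale $m$ near $o$.

Let $A=\xi_{u-m}$. Shift coordinates so that $A$ lies on level $0$ and $o=(0,m)$. Then $Y$ lies on level $T=m+s$. The marks after level $0$ are independent of $A$. Define

$$A_i=A\cap[iw,(i+1)w),\qquad M_i(T')=\big\langle\kappa(A_i)\,g_{T'}(A)\big\rangle .$$

We take $t_0$ so large that $\theta(m)\le\rho$. Then (7) holds with $T_0=m$.

*Step 1: $M_i(T+m)\lesssim\Phi$ for every $i$.* Let $B=[(i-1)w,(i+2)w]\times[0,T+2m]$, and let $B^+$ have its top at $T+3m$. Let $F$ be the event that $A_i$ reaches the top of $B$ inside $B$. Apply (8), with $T+m$ in place of $T$, and (9).

Given $A$, the resulting event has probability $\gtrsim\kappa(A_i)g_{T+m}(A)$. On it, the tip of $A$ lies in $B^+$ at a time in $[T+2m,T+3m]$. This region has area $\asymp mw$ and corresponds to unshifted times in $[t,2t]$. Average over $A$ and use the upper bound in Proposition 2.

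*Step 2: upper bounds.* Let $S_j=[-jw,jw]\times[m,T]$. A path from $A_i$ to $S_j$ begins with a long piece and then crosses any strip lying between. A path to $o$ also ends with a long piece. These requirements involve disjoint regions, so for fixed $A$,

$$P(A_i\to S_j)\lesssim\kappa(A_i)\,e^{-c\max(|i|-j,0)},\qquad P(A_i\to o)\lesssim\kappa(A_i)\,\theta(m)\,e^{-c|i|}. \tag{14}$$

By (5), FKG, (7) and step 1,

$$R\le\big\langle P(A\to o)\,g_{T+m}(A)\big\rangle\lesssim\theta(m)\sum_ie^{-c|i|}M_i(T+m)\lesssim\theta(m)\Phi .$$

For $\Gamma$, let $j\ge1$ be the least integer such that the $\omega'$-cluster of $o$, up to level $T$, lies in $S_j$. The probability that $o\to Y'$ with a given value of $j$ is $\lesssim\theta(m)e^{-cj}$, by the same argument as (14). The event in (6) then requires $A\to S_j$ and $A\not\to Y$ in $\omega$. Hence

$$\Gamma\lesssim\theta(m)\sum_{j\ge1}e^{-cj}\sum_ie^{-c\max(|i|-j,0)}M_i(T+m)\lesssim\theta(m)\Phi .$$

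*Step 3: for a constant $J$, some $|i|\le J$ has $M_i(T)\gtrsim\Phi$.* By the lower bound in Proposition 2, the tip of $A$ lies in $[-w,w]\times[m,2m]$ with probability $\gtrsim\Phi$. In that case $A\to S_1$ and the cluster of $A$ dies by time $T$. So FKG and (14) give

$$\Phi\lesssim\sum_ie^{-c|i|}M_i(T).$$

Since $M_i(T)\le M_i(T+m)\lesssim\Phi$, the terms with $|i|>J$ supply at most half of this lower bound once $J$ is large. This proves the claim.

*Step 4: lower bounds.* Fix such an $i$. Let $B=[-(J+3)w,(J+3)w]\times[0,2m]$, and let $B^+$ have its top at $3m<T$. On the event in (8), the whole cluster of $A$ dies by time $T$, so $A\not\to Y$.

First let $F$ be the event that $A_i\to o$ inside $B$. Gluing gives $P(F)\gtrsim\kappa(A_i)\theta(m)$. By (5) and (8),

$$R\gtrsim\theta(m)M_i(T)\gtrsim\theta(m)\Phi .$$

Next let $F$ be the event that $A_i$ is connected inside $B$ to the start of a left–right crossing of $[-2w,2w]\times[m,2m]$. Gluing to the first part of a crossing of $[-3w,2w]\times[m,2m]$ gives $P(F)\gtrsim\kappa(A_i)$.

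In $\omega'$, require a path from $o$ to $Y'$ which stays in $[-w,w]$. Require also that neither $[w+1,2w]\times[m,2m]$ nor its mirror image is crossed outwards. By (9) and independence, this has probability $\gtrsim\rho\,\theta(m)$. Every $\omega'$-path from $o$ to $Y'$ now crosses $[-2w,2w]\times[m,2m]$ vertically, and therefore meets the horizontal crossing supplied by $F$. By (6) and (8),

$$\Gamma\gtrsim\theta(m)M_i(T)\gtrsim\theta(m)\Phi .\qquad∎$$

For each fixed $y>1$, the theorem gives $\Gamma(ys,s)\asymp R(ys,s)\asymp\theta(s)^2$. So if any one of the exponents $a$, $b$, $\delta$ exists, all three do, and

$$1+a=b=2\delta,$$

as conjectured in [1]. If $\delta$ and $z$ exist, then at fixed $s\ge t_0$ both $\Gamma$ and $R$ equal $t^{-(1+\delta+1/z)+o(1)}$. If moreover $\theta(t)\asymp t^{-\delta}$ and $\ell(t)\asymp t^{1/z}$, then throughout the ageing regime, with $y=t/s$,

$$\Gamma(t,s)\asymp s^{-2\delta}\,y^{-1-1/z}(y-1)^{-\delta},\qquad R(t,s)\asymp s^{-2\delta}\,y^{\delta-1-1/z}(y-1)^{-2\delta}. \tag{15}$$

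This establishes (2) for $d=1$. The unconnected correlator is $\Gamma+N(t)N(s)\asymp\theta(s)\theta(t-s)$, so its decay exponent is $\lambda_C/z=\delta$. None of these exponents depends on the initial density.

### 4.2. Global observables in any dimension

Let $\tilde R=\sum_xR(t,s;x)$ and $\tilde\Gamma=\sum_x\Gamma(t,s;x)$. For these quantities part of the picture needs no crossing estimate.

**Theorem 2.** *For all $d\ge1$, $\lambda>0$, $0<\rho\le1$ and $t>s>0$,*

$$\tilde R(t,s)\ge\frac{\theta(t-s/2)-\theta(t)}{\theta(s/2)},\qquad N(s)\,\tilde R(t,s)\le\tilde\Gamma(t,s)\le e^{2\lambda s}\,\tilde R(t,s). \tag{16}$$

*At $\lambda_c$, for fixed $s$ and all $T>s$, with constants depending on $s$, $\rho$ and $d$,*

$$\int_T^\infty\tilde R(t,s)\,dt\asymp\int_T^\infty\tilde\Gamma(t,s)\,dt\asymp\theta(T). \tag{17}$$

*Proof.* Let $A=\xi_u$. By (5), $\tilde R=\langle|A|\,P(A\not\to Y)\rangle\ge\langle|A|\,g_s(A)\rangle$. By FKG and a union bound,

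$$g_s(A)-g_{s/2}(A)\le\big(1-g_{s/2}(A)\big)g_s(A)\le\theta(s/2)\,|A|\,g_s(A).$$

Averaging gives the first inequality, because $\langle g_{s'}(A)\rangle=1-\theta(u+s')$.

Restricting (6) to $o\in\mathcal C(\mathbf 0)$ gives $\Gamma\ge N(s)R$. For the upper bound on $\tilde\Gamma$, apply FKG in $\omega$ with $A$ and $\omega'$ fixed. This bounds the probability in (6) by $P(A\not\to Y)$ times the probability that the two independent clusters meet within time $s$. Summed over $x$, the latter is at most $|A|\,U^2$, where $U$ is the mean number of sites visited by one cluster in time $s$. Comparison with a pure birth process gives $U\le e^{\lambda s}$.

The lower bound in (17) follows by integrating (16). For the upper bound put $s'=s+T_0$, with $T_0$ as in (7), and fix $x\in A$. Suppose that $x$ has no healing mark and no outgoing arrow for a time $s'$, and that all paths from $A$ which avoid the site $x$ end within that time. This has probability at least $e^{-(1+\lambda)s'}g_{s'}(A)$, and it leaves exactly the particle $x$. Summing over $x\in A$ and using $P(|\xi_t|=1)=-\theta'(t)$ gives

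$$\tilde R(t,s)\le e^{(1+\lambda)s'}\,|\theta'(t+T_0)| .$$

Integration completes the proof. ∎

Suppose now that $\lambda=\lambda_c$ and that $\delta>0$ exists. By (17), the decay exponents of $\tilde R$ and $\tilde\Gamma$ at fixed $s$, if they exist, equal $1+\delta$ in every dimension.

Next suppose that $\tilde R(ys,s)=s^{-1-\tilde a+o(1)}$ for some $y>1$. By (16),

$$\tilde R(ys,s)\ge\frac{\theta(ys)}{\theta(s/2)}\left[\frac{\theta((y-\frac12)s)}{\theta(ys)}-1\right].$$

The first factor is $s^{o(1)}$. The second cannot tend to zero, since that would force $\delta=0$. Therefore

$$1+\tilde a\le0\qquad\text{in every dimension.} \tag{18}$$

In $2D$, field theory predicts $1+\tilde a\approx-0.23$. Simulations give $1+\tilde a=0.17(10)$ [9], in line with $a=0.3(1)$ from [3]. By (18), no positive value can be the asymptotic exponent of the linear response.

### 4.3. Effective temperature

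Return to the critical $1D$ model. For the ratio $\Xi=R/\Gamma$ introduced in [1], Theorem 1 gives

$$\Xi(t,s)\asymp\theta(t-s)/\theta(t).$$

In particular $\Xi\asymp1$ for $t\ge2s$. All its limit points in this regime are finite and non-zero.

The usual fluctuation-dissipation ratio $R/\partial_s\Gamma$ has no such property. For $t\ge2s\ge4t_0$ and $s/2\le s'\le s$, both $R(t,s')$ and $\Gamma(t,s')$ are comparable to $\Gamma(t,s)$. So its integrated form satisfies

$$\frac{\int_{s/2}^sR(t,s')\,ds'}{|\Gamma(t,s)-\Gamma(t,s/2)|}\gtrsim s .$$

This ratio therefore defines no non-zero effective temperature for widely separated times. Neither statement assumes that an exponent exists.

### 4.4. Local scale-invariance

LSI predicts [2]

$$R(t,s)=r_0\,(t/s)^{1+a-\lambda_R/z}\,(t-s)^{-1-a}. \tag{19}$$

With the exponents (2), this is precisely the right-hand side of (15) for $R$. Under the power laws assumed there, the ratio of the true response to (19) is therefore bounded above and below on the whole range $1<y<\infty$. The deviations reported in [4, 5] can only concern this bounded factor.

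The extended form $f_R\propto y^{1+a'-\lambda_R/z}(y-1)^{-1-a'}$ of [6] can thus hold as $y\to1$ only if $a'=a$, as argued in [8]. The fitted value $a'-a\approx0.27$ is an effective exponent. Unbounded logarithmic factors multiplying (19) are likewise excluded, both as $y\to1$ and as $y\to\infty$.

## 5. Conclusions

In the critical $1D$ contact process, the two-time correlator and response are fixed, up to constants, by the one-time quantities $\theta$ and $\ell$. For widely separated times both are comparable to $\theta(s)$ times the probability that the time-reversed cluster ends in a box of size $\ell(s)\times s$. This common origin explains why $1+a=b$ and $\lambda_\Gamma=\lambda_R$.

Table 1 compares the resulting exponents with earlier estimates.

| Method | $a$ | $b$ | $\lambda_\Gamma/z$ | $\lambda_R/z$ |
|---|---|---|---|---|
| Transfer matrix [1] | $-0.68(5)$ | $0.32(5)$ | $1.85(10)$ | $1.85(10)$ |
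| Monte Carlo [3] | $-0.57(10)$ | $0.319$ | $1.9(1)$ | $1.9(1)$ |
| Monte Carlo [5] | – | – | – | $1.76(5)$ |
| Relations (2), proved here | $-0.6811$ | $0.3189$ | $1.7921$ | $1.7921$ |

*Table 1. Ageing exponents in $1D$. The last line uses the literature values $\delta=0.159464$ and $z=1.580745$ quoted in [4].*

We have not proved that $\delta$ and $z$ exist, nor that the rescaled two-time functions converge. The value and universality of the limit of $\Xi$ also remain open, as does the analogue of Theorem 1 for $d\ge2$.

## Appendix. Proof of Proposition 1

Steps 1–5 adapt the argument of [10] to continuous time. Step 6 is modelled on the width estimate of that paper.

Write $p\succeq p'$ if $p\ge\varphi(p')$ for an increasing homeomorphism $\varphi$ of $[0,1]$ which depends only on $K$. Such bounds are preserved by FKG products. They also arise from the square-root trick: if a union of $n$ increasing events has probability $p'$, one of them has probability at least $1-(1-p')^{1/n}$. For $k$ a multiple of 20, put

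$$\alpha(k,h)=\max\{V(1.2k,h),H(k,2h)\},\qquad\beta(k,h)=\min\{V(1.3k,h),H(k,2h)\}.$$

**1. Covering.** Use a grid of spacing $k/10$ in space and $h$ in time. Consider a path which spans a time step of the grid or has range at least $1.1k$. It contains a vertical crossing of a grid box $1.2k\times h$, or a horizontal crossing of a grid box $k\times2h$. Hence $\alpha\succeq V(Kk,h)$ and $\alpha\succeq H(1.1k,Kh)$.

**2. Widening.** We claim that

$$H(1.35k,2h)\succeq\min\{V(1.3k,2h),H(k,h)\}.$$

Among the left–right crossings of $[0,k]\times[h,2h]$ which touch the sides only at their ends, let $\chi$ be the leftmost. For this comparison a crossing is placed at $0$ before its start and at $k$ after its end. Identifying $\chi$ involves only the marks on it and in the part of the box to its left. Given $\chi$, the other marks are still Poisson.

A vertical crossing of $B=[-0.65k,0.65k]\times[0,2h]$ must hit $\chi$ or its mirror image. Until then it uses only unexamined marks, in a symmetric region. By the square-root trick, the bottom of $B$ is joined to $\chi$ inside $B$ with conditional probability at least $1-\sqrt{1-V(1.3k,2h)}$.

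In that case some path lies in $B$ during $[0,h]$ and reaches site $k$ by time $2h$. It either visits site $-0.35k$, or meets every left–right crossing of $[-0.35k,0.65k]\times[0,h]$. Adding such a crossing by FKG proves the claim.

**3. Lengthening.** We claim that $V(1.3k,Kh)\succeq\beta$ and $H(Kk,160Kh)\succeq\beta$.

Put $\Delta=h/12$. By the square-root trick there is $j<24$ such that, with probability $\succeq\beta$, a path in $[0,k]$ leads from $\{0\}\times[0,\Delta]$ to $\{k\}\times[j\Delta,(j+1)\Delta]$.

If $j\ge3$, translate this event in time by multiples of $(j-1)\Delta$, reflecting it alternately. Consecutive paths cross, while non-consecutive ones do not overlap in time. They therefore chain into a long vertical crossing.

If $j\le2$, then $H(k,h/4)\succeq\beta$, and step 2 gives $H(1.3k,h/2)\succeq\beta$. Now ($\star$) chains vertical crossings of height $h$ which overlap by $h/2$. This proves the first claim.

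Step 2 then gives $H(1.35k,4h)\succeq\beta$. Two horizontal crossings in successive time windows are joined by a vertical crossing of their spatial overlap, so

$$H(1.3k+2k',2h')\ge H(1.3k+k',h')^2\,V(1.3k,2h').$$

Iterating from $k'=k/20$, $h'=4h$ proves the second claim.

**4. Criticality.** There is $\eta>0$ such that $\alpha\ge\eta$ and $\beta\le1-\eta$ for all $k,h$.

Suppose that $\alpha$ were very small. Consider the grid cells in which a path of duration $2h$ or range $1.1k$ starts. By step 1 they would form a finite-range dependent percolation of low density, so the process would die out.

Suppose instead that $\beta$ were close to 1. By step 3 and ($\star$), vertically crossed columns and doubly crossed rows would form a finite-range dependent oriented percolation of high density, so the process would survive.

Both comparisons are standard [13, 17]. Both conditions concern finite boxes and persist under a small change of $\lambda$, contradicting $\lambda=\lambda_c$.

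**5. Choice of width.** Let $k_h$ be the least multiple of 20 with $V(1.25k,h)\ge H(k,2h)$. For fixed $k$ the left side tends to 0 and the right side to 1 as $h\to\infty$, so $k_h\to\infty$. Monotonicity then gives $\alpha(k_h,h)\le\beta(k_h-20,h)$ for large $h$. By step 4 both numbers lie in $[\eta,1-\eta]$. Steps 1 and 3 now yield

$$V(1.3k_h,Kh),\ H(Kk_h,320Kh)\ge c_K,\qquad V(Kk_h,h),\ H(1.1k_h,Kh)\le1-c_K. \tag{A.1}$$

**6. Comparison of scales.** By independence, $V(Kk_h,jh)\le(1-c_K)^j$. Comparison with the first bound in (A.1) shows that $k_{h'}/k_h\to\infty$ uniformly as $h'/h\to\infty$. Similarly $H(x,h)$, and with it $P(r_h\ge x)$, decays exponentially in $x/k_h$.

Vertical crossings of $[-1.3k_h,0]$ and $[k_h,2.3k_h]$, joined by a horizontal crossing, give $P(r_{2000h}\ge k_h)\gtrsim1$. Restarting from a full half-line gives $r_{h+h'}\le r_h+r'_{h'}$, with $r'$ an independent copy of $r$. Thus $\ell$ is subadditive and $\ell(h)\gtrsim k_h$. Together with the exponential tail, this shows

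$$\ell(h)\asymp k_h,\qquad P(r_h\ge ck_h)\gtrsim1\quad\text{for some }0<c<1.$$

During $[0,h]$, forbid vertical crossings of $[-3k_h,2k_h]$ and left–right crossings of $[-3k_h,-k_h]$ and $[0,2k_h]$. This shows $P(r_h<-k_h)\gtrsim1$. When $r_h\ge ck_h$ and $r'_h<-k_h$, the positive part of $r_h+r'_h$ is smaller than the sum of the positive parts by at least $ck_h$. Hence $\ell(2h)\le(2-c')\ell(h)$ for some $c'>0$.

Given $K$, take $h=2^{-i}m$ with $i$ a large constant. Then $2k_h\le\ell(m)/K$. Also $K\ell(m)\le K'k_h$ with $K'\lesssim K(2-c')^i$, so that $320K'h\le m/K$. The crossing bounds of Proposition 1 follow from (A.1) by monotonicity.

Finally, for $m'\ge m$ we have $H(ck_m,m')\ge P(r_m\ge ck_m)\gtrsim1$. The exponential decay at scale $m'$ then forces $k_m\lesssim k_{m'}$. ∎
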